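\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{que}[dfn]{Question}

\newcommand \Z {\mathbb Z}
\newcommand \R {\mathbb R}
\newcommand \La {\Lambda}
\newcommand \cS {\mathcal S}
\newcommand \cC {\mathcal C}
\newcommand \cL {\mathcal L}
\newcommand \cP {\mathcal P}
\newcommand \tr {^{\mathsf T}}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}\\}

\title{Spectral sets and tiles in \(\Z_p^{45}\):\\ independence and NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the two sides of Fuglede's conjecture on the direct product of a bounded number of cyclic groups. From any two graphs we construct, in polynomial time, a subset of $\Z_p^{45}$ which tiles exactly when the first graph is $3$-colourable and is spectral exactly when the second one is. Thus both properties are NP-complete in a fixed dimension, and each remains so when the other is known to hold. The construction also gives finite unions of unit cubes in $\R^{45}$ with the same behaviour.
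\end{abstract}

\section{Introduction}

A measurable set $\Omega\subset\R^d$ of finite positive measure is {\it spectral} if $L^2(\Omega)$ has an orthogonal basis of exponential functions, and it is a {\it tile} if some of its translates partition $\R^d$ up to a null set. Fuglede \cite{F} conjectured in 1974 that the two properties are equivalent. Tao \cite{T} found a spectral set in $\R^5$ that does not tile, and Kolountzakis and Matolcsi \cite{KM2} found a tile that is not spectral. Both directions were then disproved in $\R^3$ \cite{KM1,FMM} and, recently, in $\R^2$ \cite{Zh}. Each of these examples starts in a finite abelian group.

Let $G$ be such a group. A set $A\subseteq G$ is a {\it tile} if there is a $T\subseteq G$, called a {\it tiling complement}, such that each element of $G$ is uniquely of the form $a+t$ with $a\in A$, $t\in T$. It is {\it spectral} if the restrictions to $A$ of some set $\La$ of characters, called a {\it spectrum}, form an orthogonal basis of $L^2(A)$.

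The positive results on finite groups usually come with an explicit description of the sets involved. For cyclic groups whose order has two prime divisors, tiles are described by the conditions of Coven and Meyerowitz \cite{CM}, and Song and Wang \cite{SW} proved that they coincide with the spectral sets. Tan and Zhang \cite{TZ} proved the conjecture for cyclic groups of square-free order. In the groups where the conjecture fails, it is natural to ask whether such descriptions survive.

\begin{que}\label{que}
Is there an efficient criterion for a subset of a finite abelian group to be a tile, or to be spectral? Does either property at least help in deciding the other?
\end{que}

The problem of the complexity of the two properties was raised by Kolountzakis and Matolcsi \cite{KM1}, see also \cite{KM3}. They proved NP-completeness for a related problem, in which one looks for a set whose differences lie in an arbitrary prescribed set. Similarly, the clique number of abelian Cayley graphs is NP-hard to compute \cite{CGV,GR}. These results do not answer Question \ref{que}. The permitted differences of a tiling complement or a spectrum are determined by $A$, and the clique has to attain an a priori upper bound.

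\medskip
{\bf Fuglede's conjecture on direct products of cyclic groups.}
The conjecture holds on $\Z_p^2$ \cite{IMP}, and Fallon, Kiss and Somlai \cite{FKS} proved it on $\Z_p^2\times\Z_q^2$. In these groups every tile has a subgroup as a tiling complement, so both properties can be tested in polynomial time. Tiles of $\Z_p^3$ also have subgroup complements and are spectral \cite{Aten}, and their structure has been clarified further by the proof of R\'edei's conjecture \cite{DLZ}. For odd $p$ there are spectral sets in $\Z_p^4$ that do not tile \cite{FS}. For $p=2$ the conjecture holds in dimension $7$ \cite{Ka} and fails in dimension $10$ \cite{FS}. A necessary condition common to tiles and spectral sets, which can be tested by linear programming, is studied in \cite{KMMS}.

Our main result says that once the number of cyclic factors exceeds an absolute constant, the two properties can be prescribed independently and encode arbitrary NP problems.

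\begin{thm}\label{t1}
Let $\Gamma_1$ and $\Gamma_2$ be nonempty graphs on at most $n$ vertices, and let $p\equiv 2\pmod 3$ be a prime with $p\ge\max\{3n,23\}$. One can construct, in time polynomial in $p$, a set $A\subset\Z_p^{45}$ of size $p^{24}$ such that
\begin{itemize}
\item $A$ is a tile if and only if $\Gamma_1$ is $3$-colourable;
\item $A$ is spectral if and only if $\Gamma_2$ is $3$-colourable.
\end{itemize}
\end{thm}

In the next statement $A$ is given by its full indicator function, so polynomial time means time polynomial in the order of the group. The class DP consists of the intersections of a problem in NP with a problem in coNP.

\begin{cor}\label{c1}
Fix $d\ge45$, and let the input consist of a prime $p$ and a set $A\subseteq\Z_p^d$.
\begin{enumerate}
\item[(a)] Deciding whether $A$ is a tile is NP-complete, even if a spectrum of $A$ is supplied.
\item[(b)] Deciding whether $A$ is spectral is NP-complete, even if a tiling complement of $A$ is supplied.
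\item[(c)] Recognizing non-spectral tiles is DP-complete, and so is recognizing spectral sets that do not tile.
\end{enumerate}
\end{cor}

So, unless $\mathrm{P}=\mathrm{NP}$, both parts of Question \ref{que} have a negative answer. In particular, no condition that can be checked in polynomial time turns either direction of Fuglede's conjecture into an equivalence when it is added as a hypothesis. The result carries over to the original setting.

\begin{thm}\label{t2}
Theorem \ref{t1} remains true if the set $A$ is replaced by a union $\Omega\subset\R^{45}$ of polynomially many lattice unit cubes, with tiling and spectrality understood in $\R^{45}$.
\end{thm}

We have not tried to minimize the number $45$. The method does not reach products of two cyclic groups, and it says nothing about the spectral-tile direction in $\Z_p^3$.

Some ingredients of the proof are borrowed. Placing several sets in the layers of a single set goes back to \cite{KM2,FMM}, and the passage to $\R^d$ follows \cite{T,KM1,KM2}. The use of tiling equations as a language for constraints on a function is due to Greenfeld and Tao \cite{GT1,GT2}, who obtained aperiodicity and undecidability for tilings of infinite groups. The cubic permutations in Section \ref{sec4} are those of the Fisher--Thas--Walker flock, see \cite{Th}. What is new here is a language of constraints in which passing from tiling to spectrality amounts to transposing matrices. This lets us control the two properties at once, in a group of bounded rank and polynomial size.

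\section{Preliminaries and Notation}

All vector spaces are finite dimensional over $\Z_p$. We write $V^*$ for the dual of $V$ and $M\tr$ for the transpose of a linear map $M$, and we identify $\Z_p^r$ with its dual. For $\xi\in V^*$ and $A\subseteq V$ put
\[
\chi_\xi(A)=\sum_{a\in A}e^{2\pi i\,\xi(a)/p}.
\]
Then $\La\subseteq V^*$ is a spectrum of $A$ if and only if $|\La|=|A|$ and $\chi_{\lambda-\lambda'}(A)=0$ for all distinct $\lambda,\lambda'\in\La$. Likewise, $T$ is a tiling complement of $A$ if and only if $|A||T|=|V|$ and $(A-A)\cap(T-T)=\{0\}$.

For a subspace $H\le V$, the sum $\chi_\xi(H)$ equals $|H|$ if $\xi$ lies in the annihilator $H^\perp$, and it is $0$ otherwise. A {\it transversal} of $H$ is a set meeting every coset of $H$ exactly once. For a function $f$ on $V$ we write $\Delta_vf(x)=f(x+v)-f(x)$.

\begin{dfn}
Let $X$ and $Y$ be vector spaces. A {\it condition of size $r$} on $(X,Y)$ is a triple $(Q,P,L)$ of linear maps, where $Q\colon\Z_p^r\to X$ is injective, $P\colon Y\to\Z_p^r$ is surjective and $L\colon\Z_p^r\to\Z_p^r$ is arbitrary. A function $f\colon X\to Y$ {\it satisfies} the condition if, for every $x\in X$, the map
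\[
t\longmapsto Pf(x+Qt)+Lt
\]
is a permutation of $\Z_p^r$.
\end{dfn}

A condition of size $1$ is written as $(v,\eta,\lambda)$, where $0\ne v\in X$, $0\neq\eta\in Y^*$ and $\lambda\in\Z_p$. It requires that $t\mapsto \eta f(x+tv)+\lambda t$ be a permutation.

\begin{dfn}
A {\it system} $\cS$ on $(X,Y)$ is a finite list of conditions. A {\it solution} is a function $X\to Y$, not necessarily linear, that satisfies all of them. The {\it transposed system} $\cS\tr$ is the system on $(Y^*,X^*)$ obtained by replacing each $(Q,P,L)$ with $(P\tr,Q\tr,L\tr)$.
\end{dfn}

Clearly $(\cS\tr)\tr=\cS$. An affine function $x\mapsto Mx+c$ satisfies $(Q,P,L)$ exactly when $PMQ+L$ is invertible. Hence
\begin{equation}\label{eq:aff}
\cS\text{ has an affine solution if and only if }\cS\tr\text{ has one.}
\end{equation}
The proof of Theorem \ref{t1} rests on the failure of this symmetry for general solutions.

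\begin{dfn}
For nonzero $v\in X$ and $\eta\in Y^*$, the {\it invariance} $I(v,\eta)$ is the list of the $p-1$ conditions $(v,\eta,\lambda)$ with $\lambda\ne0$. Its transpose is $I(\eta,v)$.
\end{dfn}

\section{Useful lemmas}

We first turn a system into a single set, in two steps.

\begin{lem}\label{lemsub}
Let $\cS$ be a system on $(X,Y)$. Let $\mathcal H$ be the family of subspaces of $X\oplus Y$ consisting of $\{0\}\oplus Y$ and of
\[
H(Q,P,L)=\{(Qt,y)\colon Py+Lt=0\}\qquad\big((Q,P,L)\in\cS\big).
\]
All members of $\mathcal H$ have size $|Y|$. They have a common transversal if and only if $\cS$ has a solution. Their annihilators have a common transversal if and only if $\cS\tr$ has a solution.
\end{lem}

\begin{proof}
Since $Q$ is injective and $P$ is surjective, $H=H(Q,P,L)$ has dimension $\dim Y$. The transversals of $\{0\}\oplus Y$ are the graphs of the functions $f\colon X\to Y$. Two distinct points $(x,f(x))$ and $(x',f(x'))$ are congruent modulo $H$ exactly when
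\[
x'=x+Qt\quad\text{and}\quad Pf(x+Qt)+Lt=Pf(x)
\]
for some $t\ne0$. Thus the graph is a transversal of $H$ if and only if $f$ satisfies $(Q,P,L)$.

Next,
\[
H^\perp=\{(\xi,P\tr\tau)\colon Q\tr\xi=L\tr\tau\},
\]
because the right-hand side annihilates $H$ and has dimension $\dim X$. The isomorphism $(\xi,\eta)\mapsto(\eta,-\xi)$ takes $H^\perp$ to $H(P\tr,Q\tr,L\tr)$, and it takes $(\{0\}\oplus Y)^\perp$ to $\{0\}\oplus X^*$. So the last assertion is the previous one applied to $\cS\tr$.
\end{proof}

\begin{lem}\label{lemstack}
Let $V$ and $K$ be vector spaces, and let $H_k$ $(k\in K)$ be subspaces of $V$ of the same size $h$, with repetitions allowed. Put
\[
A=\bigcup_{k\in K}H_k\times\{k\}\subseteq V\oplus K.
\]
Then $A$ is a tile if and only if the $H_k$ have a common transversal. It is spectral if and only if the $H_k^\perp$ have a common transversal.
\end{lem}

\begin{proof}
If $T$ is a common transversal of the $H_k$, then $T\times\{0\}$ is a tiling complement of $A$. Conversely, let $T'$ be a tiling complement, so that $|T'|=|V|/h$. Since $\{0\}\times K\subseteq A$, the set $A-A$ contains $H_k\times K$ for every $k$. Therefore the first coordinates of the points of $T'$ are pairwise incongruent modulo each $H_k$, and they form a common transversal.

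Let $\La$ be a common transversal of the $H_k^\perp$, so that $|\La|=h$. We have
\[
\chi_{(\xi,\kappa)}(A)=\sum_{k\in K}\chi_\xi(H_k)\,e^{2\pi i\,\kappa(k)/p}.
\]
This vanishes if $\xi$ lies in none of the $H_k^\perp$, and also if $\xi=0$ and $\kappa\ne0$. Hence $\La\times K^*$ is a spectrum of $A$. Conversely, a spectrum has $h|K|$ points, so at least $h$ of them have the same second coordinate. By the formula
\begin{equation}\label{eq:pos}
\chi_{(\xi,0)}(A)=h\cdot|\{k\in K\colon \xi\in H_k^\perp\}|,
\end{equation}
their first coordinates are pairwise incongruent modulo each $H_k^\perp$. As $H_k^\perp$ has index $h$, they form a common transversal.
\end{proof}

The next two lemmas show how to express simple properties of a function by conditions.

\begin{lem}\label{leminv}
A function $f$ satisfies $I(v,\eta)$ if and only if $\Delta_v(\eta f)=0$.
\end{lem}

\begin{proof}
The `if' part is clear. If $\lambda=\eta f(x)-\eta f(x+v)$ is nonzero for some $x$, then $t\mapsto\eta f(x+tv)+\lambda t$ has the same value at $0$ and at $1$.
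\end{proof}

From now on $S=\Z_p^2$, with standard basis $e_1,e_2$. The {\it scalar conditions} on $(S,S)$ are the four invariances
\[
I(e_1,e_2),\quad I(e_2,e_1),\quad I(e_1+e_2,\,e_1-e_2),\quad I(e_1-e_2,\,e_1+e_2).
\]
This list is its own transpose.

\begin{lem}\label{lemscalar}
A function $R\colon S\to S$ satisfies the scalar conditions if and only if $R(s)=bs+c$ for some $b\in\Z_p$ and $c\in S$. We call $b$ the {\it slope} of $R$.
\end{lem}

\begin{proof}
The first two invariances say that $R(s)=(\phi(s_1),\psi(s_2))$. The third gives $\phi(s_1+1)-\phi(s_1)=\psi(s_2+1)-\psi(s_2)$ for all $s_1,s_2$, so both sides equal a constant $b$. The converse is immediate.
\end{proof}

Finally, we need a disjunction of systems that commutes with transposition.

\begin{lem}\label{lemor}
For $i=1,2$ let $\cS_i$ be a system on $(X_i,Y_i)$ consisting of $m_i$ conditions of size at most $2$. Let $D$ be the sum of the dimensions of $X_1,X_2,Y_1,Y_2$. There is an explicit system $\cS_1\vee\cS_2$ on
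\[
(X_1\oplus X_2\oplus S,\ Y_1\oplus Y_2\oplus S),
\]
with fewer than $m_1+m_2+(2D+5)p$ conditions, such that
\begin{itemize}
\item $\cS_1\vee\cS_2$ has a solution if and only if $\cS_1$ or $\cS_2$ has one;
\item $(\cS_1\vee\cS_2)\tr=\cS_1\tr\vee\cS_2\tr$.
\end{itemize}
\end{lem}

\begin{proof}
Write the unknown function as $f=(f_1,f_2,f_0)$, with values in $Y_1$, $Y_2$ and $S$. Fix bases in all spaces and use the dual bases in their duals. We impose three groups of conditions.

\begin{enumerate}
\item[(O1)] The function $f_0$ is invariant under translations by $X_1\oplus X_2$, and $f_1,f_2$ are invariant under translations by $S$. This is expressed by $2D$ invariances between basis vectors.

\item[(O2)] As a function on $S$, $f_0$ satisfies the scalar conditions and the conditions $(e_1,e_1,-\beta)$ for all $\beta\ne0,1$.

\item[(O3)] Put $(\varepsilon_1,\delta_1)=(1,0)$ and $(\varepsilon_2,\delta_2)=(-1,-1)$. For each condition $(Q,P,L)$ of $\cS_i$, of size $r$, let $J\colon\Z_p^r\to S$ be the inclusion of the first $r$ coordinates. On the summands $X_i\oplus S$ and $Y_i\oplus S$ impose the condition
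\[
\left(Q\oplus J,\ \ P\oplus J\tr,\ \
\begin{pmatrix}L+\varepsilon_iI&I\\ I&\delta_iI\end{pmatrix}\right)
\]
of size $2r$, where $I$ is the identity matrix.
\end{enumerate}

Transposition takes each group to the corresponding group for $\cS_1\tr$ and $\cS_2\tr$. The bound on the number of conditions is immediate.

Assume (O1). Then (O2) says that $f_0=bs+c$, where $b\in\{0,1\}$ and $c\in S$ are constants. Fix a base point $x$ and let $h(t)=Pf_i(x+Qt)+Lt$. Up to an additive constant, the map in (O3) is
\[
(t,\sigma)\longmapsto\big(h(t)+\varepsilon_it+\sigma,\ \ t+(b+\delta_i)\sigma\big).
\]
If $b+\delta_i=0$, this is a permutation whatever $h$ is. If $b+\delta_i=\varepsilon_i$, subtract $\varepsilon_i$ times the second component from the first. We obtain $(h(t),\,t+\varepsilon_i\sigma)$, which is a permutation exactly when $h$ is.

Consequently, for $b=1$ the group (O3) says precisely that $f_1$ solves $\cS_1$ for each fixed value of the $X_2$-coordinate. For $b=0$ it says precisely that $f_2$ solves $\cS_2$ for each fixed value of the $X_1$-coordinate. The first assertion follows.
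\end{proof}

\section{A solvable system with an unsolvable transpose}\label{sec4}

In this section $p\ge5$ and $p\equiv2\pmod3$, so that $t\mapsto t^3$ permutes $\Z_p$.

Let $Z=\Z_p^2$, with coordinates $z_1,z_2$, and let $\cP_k$ be the space of forms of degree $k$ in $z_1,z_2$. Put $E=\cP_2\oplus\cP_3$, a space of dimension $7$. For $f\colon Z\to E^*$ and $\pi\in E$ we denote by $f_\pi(z)$ the value of $f(z)$ at $\pi$. Thus $f_\pi$ depends linearly on $\pi$.

Let $\cL$ be a set of $p+1$ pairwise non-proportional nonzero linear forms. For $\ell\in\cL$ fix $v_\ell,w_\ell\in Z$ with $v_\ell\neq0$, $\ell(v_\ell)=0$ and $\ell(w_\ell)=1$. For $k=2,3$, Vandermonde's determinant shows that
\begin{equation}\label{eq:basis}
\text{the $k$-th powers of any $k+1$ members of $\cL$ form a basis of }\cP_k.
\end{equation}

\begin{dfn}
The system $\cC$ on $(Z,E^*)$ consists of the following conditions, for all $\ell\in\cL$ and $a\in\Z_p$:
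\begin{enumerate}
\item[(C1)] $I(v_\ell,\ell^2)$ and $I(v_\ell,\ell^3)$;
\item[(C2)] $(w_\ell,\ \ell^3+3a\ell^2,\ 3a^2)$.
\end{enumerate}
\end{dfn}

This system has at most $3p^2+p$ conditions. By Lemma \ref{leminv}, (C1) says that $f_{\ell^2}=\psi_\ell\circ\ell$ and $f_{\ell^3}=\phi_\ell\circ\ell$ for some functions $\psi_\ell,\phi_\ell\colon\Z_p\to\Z_p$. Then (C2) says that
\begin{equation}\label{eq:perm}
t\longmapsto\phi_\ell(t)+3a\psi_\ell(t)+3a^2t\quad\text{is a permutation for every }a\in\Z_p.
\end{equation}

\begin{prp}\label{propC}
The following hold.
\begin{enumerate}
\item[(a)] The function defined by $f_\pi(z)=\pi(z)$ is a solution of $\cC$.
\item[(b)] The system $\cC$ has no affine solution.
\item[(c)] The system $\cC\tr$ has no solution.
\item[(d)] For every solution $f$ of $\cC$ there is a $\kappa\ne0$ such that $f_{z_1z_2}-\kappa z_1z_2$ is an affine function.
\end{enumerate}
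\end{prp}

\begin{proof}
For (a), the map in \eqref{eq:perm} is $(t+a)^3-a^3$. We treat the remaining statements in turn.

\case{{\bf Case 1:} affine solutions of $\cC$}
Suppose that $f$ is an affine solution, and let $M(\pi)\in\cP_1$ be the linear part of $f_\pi$. The map $M\colon E\to\cP_1$ is linear. By (C1) and homogeneity, $M(\ell^k)$ is a multiple of $\ell$ for every linear form $\ell=\alpha z_1+\beta z_2$ and $k=2,3$.

Write $M(\ell^k)=F(\alpha,\beta)z_1+G(\alpha,\beta)z_2$, where $F$ and $G$ are forms of degree $k$. The form $\beta F-\alpha G$ has degree at most $4$ and vanishes at all $p+1$ points of the projective line, so it is zero. It follows that
\[
M(\ell^2)=b(\ell)\,\ell,\qquad M(\ell^3)=c(\ell)\,\ell,
\]
where $b$ is a linear form and $c$ is a quadratic form in $(\alpha,\beta)$.

Now \eqref{eq:perm} says that $3a^2+3b(\ell)a+c(\ell)\ne0$ for all $a$. Hence the binary quadratic form $9b^2-12c$ takes a non-square value at each $\ell\in\cL$, and so at each $\ell\ne0$. This is impossible, because a binary quadratic form over $\Z_p$ either has a nontrivial zero or represents every nonzero element. This proves (b).

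\case{{\bf Case 2:} solutions of $\cC\tr$}
Let $g\colon E\to Z^*=\cP_1$ be a solution, and let $k\in\{2,3\}$. By the transpose of (C1), the function $\Delta_{\ell^k}g$ takes its values in the forms that vanish at $v_\ell$, that is, in $\Z_p\ell$.

Let $m\in\cL\setminus\{\ell\}$ and $j\in\{2,3\}$. Difference operators commute, so $\Delta_{m^j}\Delta_{\ell^k}g$ takes its values in $\Z_p\ell\cap\Z_pm=\{0\}$. By \eqref{eq:basis} these powers $m^j$ generate $E$, so $\Delta_{\ell^k}g$ is constant. The powers $\ell^k$ also generate $E$, and therefore $g$ is affine. By \eqref{eq:aff} this contradicts (b), which proves (c).

\case{{\bf Case 3:} general solutions of $\cC$}
Let $f$ be a solution, $\ell\in\cL$ and $k\in\{2,3\}$. Choose $k+1$ further members $\ell_0,\dots,\ell_k$ of $\cL$, and vectors $u_i$ with $\ell_i(u_i)=0$ and $\ell(u_i)=1$. By \eqref{eq:basis}, $f_{\ell^k}$ is a linear combination of the functions $f_{\ell_i^k}$, so (C1) gives
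\[
\Delta_{u_0}\cdots\Delta_{u_k}f_{\ell^k}=0.
\]
This means that $\Delta_1^3\psi_\ell=0$ and $\Delta_1^4\phi_\ell=0$. Hence $\psi_\ell$ and $\phi_\ell$ are polynomials of degree at most $2$ and $3$, respectively.

Let $\kappa_\ell$ be the coefficient of $t^2$ in $\psi_\ell$. By \eqref{eq:basis}, any four distinct members of $\cL$ satisfy a relation $\sum c_i\ell_i^2=0$ that is unique up to a scalar, and all $c_i$ are nonzero. Taking quadratic parts in $\sum c_if_{\ell_i^2}=0$ we get $\sum c_i\kappa_{\ell_i}\ell_i^2=0$. So all the $\kappa_\ell$ are equal to a single number $\kappa$, and $f_\pi-\kappa\pi$ is affine for every $\pi\in\cP_2$.

Suppose that $\kappa=0$. Then $\psi_\ell$ is affine, say with slope $b$. By \eqref{eq:perm}, $\phi_\ell(t)+\lambda t$ is a permutation for each of the $(p+1)/2$ values $\lambda=3ab+3a^2$. A quadratic polynomial is never a permutation, so $\deg\phi_\ell\ne2$.

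If $\deg\phi_\ell=3$, then an affine change of variables turns these polynomials into $t^3+\mu t$, with different values of $\mu$ for different $\lambda$. In particular some $\mu$ is nonzero. The form $x^2+xy+y^2$ is anisotropic, since $p\equiv2\pmod 3$. So the equation $x^2+xy+y^2=-\mu$ has $p+1$ solutions, of which at most two have $x=y$. Any other solution gives $x^3+\mu x=y^3+\mu y$, a contradiction.

Thus every $\phi_\ell$ is affine, and so is $f$, contrary to (b). Hence $\kappa\neq0$, which proves (d).
\end{proof}

\section{Tiling and spectrality in \(\Z_p^{45}\)}

Conditions are invariant under translations, so they cannot refer to a particular point of $X$. Proposition \ref{propC}(d) gets around this. In every solution the differences of $f_{z_1z_2}$ run through all of $\Z_p$, and we use them as labels for the vertices of a graph.

\begin{prp}\label{propG}
Let $\Gamma$ be a nonempty graph on at most $n$ vertices, and let $p\equiv2\pmod3$ be a prime with $p\ge\max\{3n,5\}$. There is an explicit system $\cS(\Gamma)$ on a pair of spaces of dimensions $4$ and $15$, with at most $6p^2+41p$ conditions, each of size at most $2$, such that
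\begin{itemize}
\item $\cS(\Gamma)$ has a solution if and only if $\Gamma$ is $3$-colourable;
\item $\cS(\Gamma)\tr$ has no solution.
\end{itemize}
\end{prp}

\begin{proof}
Let $X=Z\oplus S$, with points $(z,s)$, and let $Y=E^*\oplus S^4$. Write the unknown function as
\[
f=(F,U_1,U_2,C_1,C_2),
\]
where $F$ takes values in $E^*$ and the other four components, which we call {\it registers}, take values in $S$. We begin with the following conditions.

\begin{enumerate}
\item[(G1)] $F$ satisfies $\cC$ in the variable $z$ and does not depend on $s$.
\item[(G2)] $U_1$ and $C_1$ do not depend on $z_2$, while $U_2$ and $C_2$ do not depend on $z_1$.
\item[(G3)] Each register satisfies the scalar conditions in the variable $s$.
\item[(G4)] Let $U_i'$ be the first coordinate of $U_i$. The function $F_{z_1z_2}-U_1'$ is invariant under translation by $(e_2,e_1)\in Z\oplus S$, and $F_{z_1z_2}-U_2'$ is invariant under translation by $(e_1,e_1)$.
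\end{enumerate}

Besides $\cC$, this takes $14+8+16+2=40$ invariances. By (G2), (G3) and Lemma \ref{lemscalar}, the registers $U_i$ and $C_i$ have slopes $u_i(z_i)$ and $c_i(z_i)$ as functions of $s$. Then (G4) reads
\[
u_1(z_1)=\Delta_{e_2}F_{z_1z_2}(z),\qquad u_2(z_2)=\Delta_{e_1}F_{z_1z_2}(z).
\]
By Proposition \ref{propC}(d), $u_i(z_i)=\kappa z_i+\mathrm{const}$ with $\kappa\ne0$. In particular,
\begin{equation}\label{eq:onto}
u_1\text{ and }u_2\text{ take every value in }\Z_p.
\end{equation}

A single further condition can forbid any given pair of slopes. Fix a $2\times2$ matrix $\Theta$ with no eigenvalue in $\Z_p$. For distinct registers $R,R'$ with slopes $r,r'$ and for $\alpha,\alpha'\in\Z_p$, consider the condition of size $2$ requiring that
\[
s\longmapsto R(z,s)+\Theta R'(z,s)-(\alpha I+\alpha'\Theta)s
\]
be a permutation of $S$ for every $z$. This map is affine, with linear part $(r-\alpha)I+(r'-\alpha')\Theta$. So the condition holds exactly when $(r,r')\ne(\alpha,\alpha')$ at every $z$.

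Let $W$ be the vertex set of $\Gamma$. Fix a surjection $\rho\colon\Z_p\to W$ and an injection $\iota\colon W\times\{1,2,3\}\to\Z_p$. Using at most $3p^2$ conditions of the kind just described, we require the following.

\begin{enumerate}
\item[(G5)] For $i=1,2$, we always have $c_i=\iota(\rho(u_i),j)$ for some $j\in\{1,2,3\}$.
\item[(G6)] The pair $(c_1,c_2)$ is never equal to $(\iota(w,j),\iota(w',j'))$ with $w=w'$ and $j\ne j'$, nor with $w,w'$ adjacent and $j=j'$.
\end{enumerate}

This completes the definition of $\cS(\Gamma)$. The number of conditions is at most $(3p^2+p)+40p+3p^2$.

Suppose that $f$ is a solution. By \eqref{eq:onto}, for every $w\in W$ and $i=1,2$ we can choose a value of $z_i$ with $\rho(u_i(z_i))=w$. By (G5), $c_i(z_i)=\iota(w,\gamma_i(w))$ for some colour $\gamma_i(w)$. The variables $z_1$ and $z_2$ are independent, so (G6) applies to every pair of these choices. It shows first that $\gamma_1=\gamma_2$, and then that this is a proper colouring.

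Conversely, let $\gamma$ be a proper $3$-colouring, and put
\[
F_\pi(z,s)=\pi(z),\qquad U_i(z,s)=z_i\,s,\qquad
C_i(z,s)=\iota\big(\rho(z_i),\gamma(\rho(z_i))\big)\,s.
\]
Then (G1) holds by Proposition \ref{propC}(a), and (G2)--(G6) are immediate.

Finally, suppose that $g\colon Y^*\to X^*$ solves $\cS(\Gamma)\tr$. Restrict $g$ to the summand $E$ of $Y^*$ and keep only its $Z^*$-component. The result solves $\cC\tr$, which contradicts Proposition \ref{propC}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let
\[
\cS=\cS(\Gamma_1)\vee\cS(\Gamma_2)\tr,\qquad\text{so that}\qquad
\cS\tr=\cS(\Gamma_1)\tr\vee\cS(\Gamma_2).
\]
By Lemma \ref{lemor} and Proposition \ref{propG}, $\cS$ has a solution if and only if $\Gamma_1$ is $3$-colourable, and $\cS\tr$ has a solution if and only if $\Gamma_2$ is $3$-colourable.

Both underlying spaces of $\cS$ have dimension $4+15+2=21$, and $D=38$ in Lemma \ref{lemor}. So Lemma \ref{lemsub} gives a family of $21$-dimensional subspaces of $\Z_p^{42}$. Since $p\geq23$, their number is at most
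\[
2(6p^2+41p)+81p=12p^2+163p\le p^3.
\]
List them, with repetitions, as $H_k$ $(k\in\Z_p^3)$, and let $A\subset\Z_p^{45}$ be the set of Lemma \ref{lemstack}. Then $|A|=p^{24}$, and Lemmas \ref{lemsub} and \ref{lemstack} give the two equivalences. All the spaces involved have bounded dimension, so the construction takes time polynomial in $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
A tiling complement can be verified in polynomial time. So can a spectrum, because for $\xi\ne0$ we have $\chi_\xi(A)=0$ exactly when $\xi$ takes every value equally often on $A$. Hence the problems in (a) and (b) are in NP, and those in (c) are in DP.

A subset of a subgroup is a tile, or is spectral, in the subgroup if and only if it is so in the whole group. We may therefore assume that $d=45$. By the prime number theorem for arithmetic progressions there is an admissible prime $p=O(n)$, and it can be found by trial division.

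Since $3$-colourability is NP-complete \cite{GJ}, part (a) follows by taking $\Gamma_2$ to be a single vertex. Our proofs turn a colouring of $\Gamma_2$ into a spectrum of $A$ in polynomial time, so the spectrum can be supplied. Part (b) is symmetric. For (c), deciding whether one given graph is $3$-colourable while another is not is DP-complete, being a reformulation of the problem SAT--UNSAT of \cite{PY}.
\end{proof}

\section{From \(\Z_p^{45}\) to \(\R^{45}\)}

We now prove Theorem \ref{t2}. The argument is the usual transference, but the size of the resulting set must be kept polynomial. Let $d=45$, and regard the set $A$ of Theorem \ref{t1} as a subset of $\{0,\dots,p-1\}^d$. Put
\[
N=p^{23},\qquad B=A+p\{0,\dots,N-1\}^d,\qquad \Omega=B+[0,1)^d.
\]
Then $\Omega$ is a union of $p^{24}N^d$ unit cubes. We show that $\Omega$ tiles if and only if $A$ does, and that $\Omega$ is spectral if and only if $A$ is.

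\case{{\bf Case 1:} tiling}
If $T\subseteq\{0,\dots,p-1\}^d$ is a tiling complement of $A$, then $T+pN\Z^d$ is a tiling complement of $\Omega$.

Conversely, suppose that $\Omega$ tiles $\R^d$. For almost every $x$ the tiling covers each point of $x+\Z^d$ exactly once. Each translate of $\Omega$ meets $x+\Z^d$ in a translate of $B$. So $B$ tiles $\Z^d$ with some complement $T'$, which has density $1/(p^{24}N^d)$.

By averaging, some box with $p(N-1)$ integer points on each side contains at least
\[
p^{21}(1-1/N)^d\ \ge\ p^{21}(1-d/N)\ >\ p^{21}-1
\]
points of $T'$. Let $t\ne t'$ be two of them, and suppose that $t-t'=a-a'+pu$ with $a,a'\in A$ and $u\in\Z^d$. Then $\|u\|_\infty\le N-1$, so $t-t'\in B-B$, which is impossible. Thus these points reduce modulo $p$ to at least $p^{21}$ distinct points whose nonzero differences avoid $A-A$. They form a tiling complement of $A$.

\case{{\bf Case 2:} spectrality}
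For $\xi\in\R^d$ we have
\begin{equation}\label{eq:fact}
\int_\Omega e^{2\pi i\xi\cdot x}\,dx=
\sum_{a\in A}e^{2\pi i\xi\cdot a}\ \cdot\
\prod_{j=1}^d\sum_{u=0}^{N-1}e^{2\pi ipu\xi_j}\ \cdot\
\int_{[0,1)^d}e^{2\pi i\xi\cdot x}\,dx.
\end{equation}
If $\La\subseteq\{0,\dots,p-1\}^d$ is a spectrum of $A$, then the first two factors show that
\[
\La'=\tfrac1p\La+\tfrac1{pN}\{0,\dots,N-1\}^d
\]
gives $|B|$ pairwise orthogonal exponentials on $B$. Hence $\La'+\Z^d$ is a spectrum of $\Omega$.

Conversely, a spectrum of $\Omega$ has density $|\Omega|=p^{24}N^d$ \cite{La}. Consider the set
\[
\tfrac1p\big(\{0,\dots,p-1\}^{42}\times\{0\}^3\big)+\big[0,\tfrac1{pN}\big)^d\subset[0,1)^d,
\]
which has measure $p^{42}(pN)^{-d}$. By averaging, one of its translates contains at least $p^{21}$ points of the spectrum. Each of these points lies in one of the small cubes, indexed by some $\eta\in\{0,\dots,p-1\}^{42}$.

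The difference of two such points has the form
\[
\xi=\tfrac1p(\eta-\eta',0)+\theta,\qquad \|\theta\|_\infty<\tfrac1{pN},\qquad\|\xi\|_\infty<1.
\]
The last two factors in \eqref{eq:fact} do not vanish at $\xi$, so the first one does. Consequently
\[
|\chi_{(\eta-\eta',0)}(A)|\le|A|\cdot\frac{2\pi d}{N}=90\pi p<p^{21}.
\]
By \eqref{eq:pos}, the left-hand side is an integer multiple of $p^{21}$, so it is zero. Thus $\eta-\eta'$ lies in none of the $H_k^\perp$. The indices of our points therefore form a common transversal of the $H_k^\perp$, and $A$ is spectral by Lemma \ref{lemstack}. This completes the proof of Theorem \ref{t2}. \qed

\end{document}
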